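\documentclass{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Galois-stable cycles]{On Galois-stable cycles of $z^2+c$ over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Flynn, Poonen and Schaefer asked whether $z^2$ and $z^2-2$ are the only
polynomials $z^2+c$ over $\Q$ with Galois-stable cycles of large length.
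We answer this for integers $c$ and odd lengths: if $c \in \Z$ and $z^2+c$
has a Galois-stable cycle of odd length $N \ge 5$, then $c=-2$.
We also determine the odd degrees in which a polynomial over $\Z$ can
cyclically permute the conjugates of an algebraic integer.
\end{abstract}

\maketitle

\section{Introduction}
Let $f \in \Q[z]$ have degree at least $2$, and write $f^k$ for its $k$-th
iterate. An \textbf{$N$-cycle} of $f$ is a set of $N$ distinct algebraic
numbers $x_i$, indexed by $i \in \Z/N\Z$, with $f(x_i)=x_{i+1}$.
It is \textbf{Galois-stable} if $\Gal(\overline{\Q}/\Q)$ maps it to itself.
The Galois-stable $N$-cycles of the polynomials $z^2+c$ give rational points on
a curve $C_0(N)$, the dynamical analogue of the modular curve $X_0(N)$.
For $c=0$ and $c=-2$, roots of unity supply such cycles for infinitely many $N$.
Flynn, Poonen and Schaefer \cite[Question 1]{FPS} asked whether these are the
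only possible values of $c$ once $N$ is large. A positive answer would be a
counterpart of Mazur's theorem on rational isogenies.
The first curve of positive genus is $C_0(5)$, and they found its rational
points.
\begin{theorem}[Flynn, Poonen and Schaefer]\label{thm:FPS}
Let $c \in \Q$. Then $z^2+c$ has a Galois-stable $5$-cycle if and only if
$c$ is $-2$, $-16/9$ or $-64/9$.
\end{theorem}
Theorem~\ref{thm:FPS} is obtained by descent and Chabauty's method in genus $2$.
Stoll \cite{Stoll} treated $N=6$ assuming standard conjectures on
$L$-functions, including that of Birch and Swinnerton-Dyer. The curves $C_0(7)$
and $C_0(9)$ already have genus $16$ and $79$. For a fixed $N \ge 5$,
Faltings' theorem leaves finitely many $c$. For a fixed $c \ne 0$, $-2$,
a theorem of Dvornicich and Zannier \cite{DZ} leaves finitely many $N$.
Neither result applies when $c$ and $N$ both vary.
Our main theorem allows $c$ to be any integer and $N \ge 5$ to be any odd number.
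\begin{theorem}\label{thm:main}
Let $c \in \Z$ and let $N \ge 5$ be odd. Then $z^2+c$ has a Galois-stable
$N$-cycle if and only if $c=-2$ and $N=\varphi(m)/2$, where $m$ is a power of a
prime $p \equiv 3 \pmod{4}$ such that $-1$ and $2$ generate $(\Z/m\Z)^\times$.
\end{theorem}
The lengths that occur begin $5$, $9$, $11$, $21$, $23$, $27$, $29$. In
particular there is no Galois-stable cycle of length $7$, $13$, $15$, $17$ or
$19$ for any integer $c$. The bound $N \ge 5$ is sharp, as $z^2-(n^2+n+2)$ has
Galois-stable $3$-cycles for every $n \in \Z$.
In Section~\ref{sec:even} we also answer the question for integers $c \ge -2$
with no parity condition on $N$. We do not settle it for even $N$ with
$c \le -3$, nor for non-integral $c$.

The proof of Theorem~\ref{thm:main} makes no use of the geometry of $C_0(N)$.
We work with the dynamical units of Narkiewicz \cite{Nark} and of Morton and
Silverman \cite{MS2}. If all the conjugates of a unit are congruent modulo a
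prime ideal, then its norm $\pm 1$ is congruent to a power of their common
residue. Gras \cite{Gras} used this congruence to show that a monogenic cyclic
field of prime degree $\ge 5$ is real cyclotomic, and Freitas, Kraus and Siksek
\cite[Lemma 3.1]{FKS} applied it to unit equations. Here it shows that the field
of the cycle contains a real cyclotomic field $\Q(\zeta_p)^+$
(Theorem~\ref{thm:crit}). The Frobenius element at $2$ acts on the cycle
as $z^2+c$ does, and from this we deduce $c \equiv -2 \pmod{p}$.
A $p$-adic study of the norm equations, in the manner of Skolem, then turns the
congruence into an equality.

\section{A cyclotomic criterion for cycles of conjugates}
The result of this section holds for polynomials of any degree.
\begin{theorem}\label{thm:crit}
Let $f \in \Z[z]$ be monic of degree at least $2$, and let $N \ge 5$ be odd.
Suppose $f$ has an $N$-cycle $\{x_i\}$ which is a single Galois orbit.
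Then there is a prime $p \equiv 3 \pmod 4$ with the following properties.
\begin{enumerate}
\item[(a)] $N=ep^a$, where $e=(p-1)/2$ and $a \ge 0$.
\item[(b)] The field $F=\Q(x_0)$ contains $\Q(\zeta_p)^+$.
\item[(c)] Modulo any prime of $F$ above $p$, all the $x_i$ reduce to one point
$\bar z \in \F_p$, and $f'(\bar z)$ has order $e$ in $\F_p^\times$.
\end{enumerate}
\end{theorem}
Every $N$ allowed by (a) occurs. Indeed, define the Chebyshev polynomials by
$T_j(w+w^{-1})=w^j+w^{-j}$. If $j \ge 2$ is a primitive root modulo $m=p^{a+1}$,
then $T_j$ cyclically permutes the conjugates of $\zeta_m+\zeta_m^{-1}$.

We begin with the construction of dynamical units \cite{MS2,Nark}, which is
valid for any cycle of a monic $f \in \Z[z]$.
\begin{lemma}\label{lem:units}
In the ring of integers of $\Q(x_0)$, the ideal generated by $x_{i+k}-x_i$
depends only on $\gcd(k,N)$.
\end{lemma}
\begin{proof}
The number $x_{i+k}-x_i$ divides $f(x_{i+k})-f(x_i)$. Going once round the cycle,
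we see that the ideal is independent of $i$. By telescoping, $x_k-x_0$ then
divides $x_{jk}-x_0$ for all $j \ge 1$. Finally, $k$ and $\gcd(k,N)$ are
multiples of each other modulo $N$.
\end{proof}

For the rest of this section we assume the hypotheses of
Theorem~\ref{thm:crit}. Then $F/\Q$ is cyclic of degree $N$, with a generator
$\sigma$ such that $\sigma(x_i)=x_{i+1}$. Put
\[
A_k=\Norm_{F/\Q}(x_k-x_0)=\prod_{i} (x_{i+k}-x_i) \in \Z.
\]
As $N$ is odd, $A_{-k}=-A_k$. By Lemma~\ref{lem:units},
\begin{equation}\label{eqn:norm}
A_k=\pm A_l \qquad \text{whenever $\gcd(k,N)=\gcd(l,N)$}.
\end{equation}
For a rational prime $q$, let $m_q \mid N$ be the period of $x_0$ modulo a prime
$\fq$ above $q$. By Lemma~\ref{lem:units} it does not depend on $\fq$.

\begin{lemma}\label{lem:cong}
Let $q$ be an odd prime.
\begin{enumerate}
\item[(i)] If $\gcd(k,N)=\gcd(l,N)$ and $k \equiv l \not\equiv 0 \pmod{m_q}$,
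then $A_k=A_l$.
\item[(ii)] Suppose $m_q=1$. Then the common residue $\bar z$ of the $x_i$ lies
in $\F_q$. Write $\lambda=f'(\bar z)$. For $j$, $l \ge 1$ with $N \nmid l$,
\begin{equation}\label{eqn:cong}
A_{jl}/A_l \equiv (1+\lambda^l+\cdots+\lambda^{(j-1)l})^N \pmod{q}.
\end{equation}
Moreover $\lambda \ne 0$, and $N=e_q q^a$ for some $a \ge 0$, where $e_q$ is the
order of $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $A_k \equiv A_l \not\equiv 0 \pmod{q}$, which fixes the sign in
\eqref{eqn:norm}.

In (ii), a Frobenius element at $\fq$ permutes the $x_i$, so $\bar z^q=\bar z$.
The polynomial
\[
\frac{f^{jl}(z)-z}{f^l(z)-z}
=\sum_{i=0}^{j-1} \frac{f^{il}(f^l(z))-f^{il}(z)}{f^l(z)-z} \in \Z[z]
\]
takes the value $\sum_{i<j} \lambda^{il}$ at the fixed point $\bar z$. Its product
over the cycle is $A_{jl}/A_l$, which proves \eqref{eqn:cong}.
The last assertion is well known (see \cite{MS1}), and follows from $A_N=0$.
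Taking $(j,l)=(N,1)$ gives $\lambda^N=1$. If $\ell$ is a prime dividing
$N/e_q$, then taking $(j,l)=(\ell,N/\ell)$ gives $\ell=q$.
\end{proof}

Call $q$ a \textbf{collapsing prime} if $q$ ramifies in $F$ and $m_q=1$.
As $F$ is abelian of odd degree, every ramified prime is odd. Note also that the
inertia group at $q$ is contained in $\langle \sigma^{m_q} \rangle$.

\begin{lemma}\label{lem:exists}
There is a collapsing prime.
\end{lemma}
\begin{proof}
By Minkowski's theorem the inertia groups generate $\Gal(F/\Q)$. So for each
prime $\ell \mid N$ there is a ramified $q$ with $\ell \nmid m_q$. Hence the
kernels of the maps $(\Z/N\Z)^\times \rightarrow (\Z/m_q\Z)^\times$, for $q$
ramified, generate $(\Z/N\Z)^\times$. If all these $m_q$ exceed $1$, then
Lemma~\ref{lem:cong}(i) shows that $k \mapsto A_k$ is constant on
$(\Z/N\Z)^\times$. This contradicts $A_{-1}=-A_1 \ne 0$.
\end{proof}

For prime $N$, the next lemma is in substance due to Gras \cite{Gras}.
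\begin{lemma}\label{lem:Gras}
If $q$ is a collapsing prime then $q=2e_q+1$.
\end{lemma}
\begin{proof}
Write $e=e_q$ and $N=eq^a$. As $e$ is odd, $2e \mid q-1$.
If $a \ge 1$, then \eqref{eqn:norm} and \eqref{eqn:cong} with $l=e$ give
$j^e \equiv \pm 1 \pmod{q}$ for all $j$ prime to $q$. Thus $q-1=2e$.

Now let $a=0$, so $e=N \ge 5$, and suppose $q=2e\kappa+1$ with $\kappa \ge 2$.
From $A_{2k}=\pm A_k$ and \eqref{eqn:cong} we get $(1-\xi^2)^{2e}=(1-\xi)^{2e}$
for every $e$-th root of unity $\xi \in \F_q$. Write
$(1-X)^{2e} \equiv \sum_{r<e} c_r X^r$ modulo $X^e-1$. Then $c_1=c_2=c_4$ in
$\F_q$. For $0<r<e$ we have
\[
(-1)^r c_r=\binom{2e}{r}-\binom{2e}{e+r}
=\binom{2e}{r}-\binom{2e}{e}\prod_{i=1}^r \frac{e+1-i}{e+i}.
\]
As $2e+1 \ne 0$ in $\F_q$, the equation $c_1=c_2$ gives
$\binom{2e}{e}=(e+1)(e+2)$ in $\F_q$. Substituting this, we find $c_1=e^2$ and
\[
c_4-c_1=\frac{e^2(e+1)(2e+1)(2e^2+5e-27)}{6(e+3)(e+4)}.
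\]
Hence $2e^2+5e-27=qu$ for a positive even integer $u$. Equivalently
$u+27=ev$, where $v=2e+5-2\kappa u$ is odd and positive.
If $v=1$ then $(\kappa-1)u=29$, which is impossible as $u$ is even.
So $v \ge 3$. From $2e+5-v \ge 4u=4(ev-27)$ we obtain $(4v-2)e+v \le 113$.
Together with $e \ge 5$ and $ev>27$, this leaves only $v=3$, $e=11$.
Then $q=45$, which is not prime.
\end{proof}

To control the other ramified primes we need a fact about Legendre symbols.
\begin{lemma}\label{lem:Legendre}
Let $p=2e+1$ be prime, where $e=mr$ is odd and $m$, $r>1$.
Write $\mu_d$ for the subgroup of order $d$ in $\F_p^\times$, let $\chi$ be the
quadratic character, and put $\eps(\xi)=\chi(1-\xi)$. Then
$\eps(\xi^u) \ne \eps(\xi)$ for some $\xi \in \mu_e \setminus \mu_r$ and some
$u \equiv 1 \pmod{m}$ prime to $e$.
\end{lemma}
\begin{proof}
The group $\mu_e$ consists of the squares and $\chi(-1)=-1$, so
\begin{equation}\label{eqn:odd}
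\eps(\xi^{-1})=-\eps(\xi) \qquad (\xi \in \mu_e).
\end{equation}
For a prime $\ell \mid r$, let $M=\sum_C \bigl(\sum_{\xi \in C} \eps(\xi)\bigr)^2$,
where $C$ runs over the cosets of $\mu_\ell$ in $\mu_e$. We claim that
\begin{equation}\label{eqn:M}
M<2e, \qquad M \le e-1+(\ell-1)(\sqrt{p}-1).
\end{equation}
For a character $\psi$ of $\mu_e$, the sum $\sum_\xi \eps(\xi)\psi(\xi)$ is the
mean of two Jacobi sums, so has absolute value at most $\sqrt{p}$. It vanishes
for trivial $\psi$ by \eqref{eqn:odd}. Parseval's identity gives
$M \le p(1-\ell/e)<2e$. Also
$M=\sum_{\eta \in \mu_\ell} \sum_{\xi \in \mu_e} \eps(\xi)\eps(\eta\xi)$, and for
$\eta \ne 1$ the inner sum equals
$-1+\frac12 \sum_{x \in \F_p} \chi(x(1-x)(1-\eta x))$.
The second inequality now follows from Hasse's bound.

Suppose the lemma is false. We use the exponents $u \equiv 1 \pmod{e/\ell}$.
If $\ell^2 \mid e$, these act transitively on each coset $C$ outside
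$\mu_{e/\ell}$. So $\eps$ is constant on each $C$ outside
$\mu_{e/\ell} \cup \mu_r$. Counting these cosets gives $M \ge e(\ell-1)$ if
$\ell \mid m$, and $M \ge e(\ell-1)(1-1/m)$ otherwise. As $M<2e$, we must have
$\ell=3$ and $3 \nmid m$. Then $m \ge 5$ and $e \ge 45$, and
$8e/5 \le M \le e-3+2\sqrt{p}$ is impossible.

Thus $r$ is squarefree and prime to $m$. Each coset is now $\xi\mu_\ell$ with
$\xi \in \mu_{e/\ell}$. If $\xi \notin \mu_r$, then $\eps(\xi\eta)$ has the same
value for all $\eta \ne 1$ in $\mu_\ell$. Hence
\begin{equation}\label{eqn:Mlower}
M \ge (e/\ell)(1-1/m)(\ell-2)^2,
\end{equation}
and $M<2e$ forces $\ell \le 5$. Moreover, for $1 \ne \xi \in \mu_m$ we have
$\eps(\xi^\ell)=\prod_{\eta \in \mu_\ell} \eps(\xi\eta)=\eps(\xi)$.
By \eqref{eqn:odd}, $\ell$ has odd order modulo every prime factor of $m$.

If $5 \mid r$, take $\ell=5$. Then $m \ge 11$, and \eqref{eqn:M} and
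\eqref{eqn:Mlower} give $18e/11 \le e-5+4\sqrt{p}$, whence $e<65$.
So $e=55$ and $p=111$, which is not prime.

Therefore $r=3$, and $\chi(1+\xi+\xi^2)=\eps(\xi\eta)\eps(\xi\eta^2)=1$ for all
$1 \ne \xi \in \mu_m$, where $\eta$ generates $\mu_3$. By Weil's bound,
$\lvert \sum_{x \ne 0} \psi(x)\chi(1+x+x^2) \rvert \le 2\sqrt{p}$ for every
character $\psi$ of $\F_p^\times$. Averaging over $\psi^6=1$ gives
$m-2 \le 2\sqrt{6m+1}$, so $m \le 28$. The condition on the order of $3$ leaves
$m=11$, $13$, $23$, that is, $p=67$, $79$, $139$. Take $\xi=2^6$.
Then $1+\xi+\xi^2=4161$ is congruent to $7$, $-26$, $-9$ respectively. Each of
these is a non-residue, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $p$ be the largest collapsing prime, $e=e_p$, and $\lambda \in \F_p$ as in
Lemma~\ref{lem:cong}(ii). Lemmas~\ref{lem:cong} and~\ref{lem:Gras} give (a) and
(c), and $p \equiv 3 \pmod 4$ because $e$ is odd. For (b) we may suppose $e>1$.
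Let $E$ be the subfield of $F$ of degree $e$. By the Kronecker--Weber theorem,
it is enough to show that no prime $q \ne p$ ramifies in $E$.

Suppose $q$ does. We claim there is a divisor $n>1$ of $N$, with $e \nmid n$,
such that
\begin{equation}\label{eqn:per}
A_{uk}=A_k \qquad \text{if $n \nmid k$, $u \equiv 1 \pmod{n}$ and $\gcd(u,N)=1$.}
\end{equation}
If $m_q>1$, take $n=m_q$ and use Lemma~\ref{lem:cong}(i). Here $e \nmid n$
because the inertia group at $q$ is not contained in $\langle \sigma^e \rangle$.
If $m_q=1$ then $q<p$, and we use \eqref{eqn:cong} at $q$, with $l=1$, to fix
the sign in \eqref{eqn:norm}. For $q>3$ this allows $n=e_q<e$. For $q=3$ it allows
$n=3$; in this case $N$ is a power of $3$, so $e=N \ge 9$.

By \eqref{eqn:cong} at $p$ we have
$A_k/A_1 \equiv \eps(\lambda^k)/\eps(\lambda) \pmod{p}$, in the notation of
Lemma~\ref{lem:Legendre}. Let $m=\gcd(n,e)<e$, so that $n \mid mp^a$.
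If $m=1$, apply \eqref{eqn:per} with $k=1$, $u \equiv -1 \pmod{e}$ and
$u \equiv 1 \pmod{p^a}$. This contradicts \eqref{eqn:odd}.
If $m>1$, take $\xi=\lambda^k$ and $u$ from Lemma~\ref{lem:Legendre}, and
adjust $u$ by a multiple of $e$ so that $u \equiv 1 \pmod{p^a}$.
Then $m \nmid k$, and \eqref{eqn:per} gives $\eps(\xi^u)=\eps(\xi)$, again a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $f=z^2+c$ with $c \in \Z$, and let $\{x_i\}$ be a Galois-stable cycle of
odd length $N \ge 5$. Galois automorphisms commute with $f$, so they act on the
cycle by rotations. Thus $F=\Q(x_0)$ is cyclic of degree dividing $N$.

\begin{lemma}\label{lem:inert}
The Frobenius element at $2$ sends $x_i$ to $x_{i+1}$. In particular, $2$ is inert
in $F$ and the cycle is a single Galois orbit.
\end{lemma}
\begin{proof}
The derivative of $f^N(z)-z$ is $-1$ modulo $2$, so its roots are distinct modulo
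any prime above $2$. Suppose Frobenius sends $x_i$ to $x_{i+j}$.
As $f^2(z) \equiv z^4 \pmod{2}$, we have $x_{2j} \equiv x_0^4 \equiv x_2$.
Hence $2j \equiv 2 \pmod{N}$, and so $j \equiv 1 \pmod{N}$.
\end{proof}

We may therefore apply Theorem~\ref{thm:crit}, whose notation we keep.
Fix an embedding $\overline{\Q} \subset \overline{\Q}_p$, and normalize the
valuation by $\ord(p)=1$. Let $z_0$ be a fixed point of $f$ reducing to $\bar z$,
and from now on let $\lambda=2z_0$ be its multiplier. Note that $c=z_0-z_0^2$.
If $p>3$ then $\lambda \not\equiv 1$, so $z_0 \in \Z_p$ by Hensel's lemma.

\begin{lemma}\label{lem:four}
Suppose $p>3$ and $\ord(x_0-z_0)=1/N$. Then $\lambda \equiv 4$,
$z_0 \equiv 2$ and $c \equiv -2$ modulo $p$.
\end{lemma}
\begin{proof}
The prime $p$ is totally ramified in $F$, and $y=x_0-z_0$ is a uniformizer of the
completion with $\sigma(y)/y=\lambda+y$. The element
$\pi=2-\zeta_p-\zeta_p^{-1}$ of $F$ has valuation $1/e$, so is a unit times
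$y^{p^a}$. Hence $\sigma(\pi)/\pi$ has the same residue as $\lambda^{p^a}$, and
so as $\lambda$. But $\sigma$ is the Frobenius element at $2$, so
$\sigma(\pi)/\pi=2+\zeta_p+\zeta_p^{-1}$, which has residue $4$.
\end{proof}

\begin{lemma}\label{lem:tame}
If $a=0$ then $c=-2$.
\end{lemma}
\begin{proof}
Here $N=e$, $p \ge 11$ and $F=\Q(\zeta_p)^+$. We first put $f$ in normal form
at $z_0$. There are power series $H=U+\cdots \in \Z_p[[U]]$ and
$g=\lambda+\cdots \in \Z_p[[X]]$ with
\[
\lambda H(U)+H(U)^2=H\bigl(U g(U^e)\bigr).
\]
To find them, compare coefficients of $U^n$ for $n=2,3,\dotsc$.
If $n \not\equiv 1 \pmod{e}$, solve for the $n$-th coefficient of $H$, dividing
by the unit $\lambda^n-\lambda$. If $n \equiv 1 \pmod{e}$, set that coefficient
to zero and solve for the coefficient of $X^{(n-1)/e}$ in $g$. The construction
shows that $H$ and $g$ modulo $p^j$ depend only on $\lambda$ modulo $p^j$.

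Write $x_i-z_0=H(u_i)$ and $X_i=u_i^e$. Then $u_{i+1}=u_i g(X_i)$ and
$X_{i+1}=X_i g(X_i)^e$. As $\lambda^e \equiv 1 \pmod p$, each difference
$X_{i+1}-X_i$ is $X_1-X_0$ times a unit of residue $1$. These $e$ differences
add up to zero, so they vanish. Thus the $X_i$ have a common non-zero value
$\varpi$. It is fixed by $\sigma$, so lies in $p\Z_p$. It follows that
$u_i=\zeta^i u_0$, where
\begin{equation}\label{eqn:g}
\zeta=g(\varpi)
\end{equation}
is the $e$-th root of unity in $\Z_p$ congruent to $\lambda$.

For $\xi \in \langle \zeta \rangle$, using $e \equiv -1/2 \pmod{p}$, we have
\[
\frac{(1+\xi)^p-(1+\xi)}{p} \equiv \sum_{j=1}^{p-1} \frac{(-1)^{j-1}\xi^j}{j}
\equiv \sum_{r=1}^{e} \frac{(-1)^r \xi^r}{r(2r-1)} \pmod{p}.
\]
If the last sum vanished for all $\xi \ne 1$, its coefficients would all be equal.
But the first two are $-1$ and $1/6$, and $p \ne 7$. So we may fix
$\xi=\zeta^k \ne 1$ with $(1+\xi)^{2e} \not\equiv 1 \pmod{p^2}$.
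Define $R \in 1+X\Z_p[[X]]$ by
\[
R(U^e)=\prod_{i \bmod e}
\frac{H(\xi^2\zeta^i U)-H(\zeta^i U)}
{(1+\xi)\bigl(H(\xi\zeta^i U)-H(\zeta^i U)\bigr)};
\]
this makes sense because the product is unchanged by $U \mapsto \zeta U$.
By \eqref{eqn:norm},
\begin{equation}\label{eqn:R}
(1+\xi)^e R(\varpi)=A_{2k}/A_k=\pm 1,
\end{equation}
and the sign is determined by $\xi$ on reducing modulo $p$. By the choice of
$\xi$, we have $R(\varpi) \not\equiv 1 \pmod{p^2}$. Hence $\ord(\varpi)=1$ and
$R'(0)$ is a unit. Lemma~\ref{lem:four} now gives $\lambda \equiv 4 \pmod{p}$.

As $2$ is inert in $F$, the conjugates of $\zeta_p+\zeta_p^{-1}$ form an
$N$-cycle of $z^2-2$. The above applies to this cycle, with multiplier $4$ and
with the same $\zeta$ and $\xi$. Denote the resulting objects by $g_*$, $R_*$,
$\varpi_*$. Suppose $\lambda \equiv 4 \pmod{p^j}$ for some $j \ge 1$.
Then $R \equiv R_*$ and $g \equiv g_*$ modulo $p^j$. By \eqref{eqn:R},
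\[
R_*(\varpi_*)=R(\varpi) \equiv R_*(\varpi) \pmod{p^{j+1}},
\]
so $\varpi \equiv \varpi_* \pmod{p^{j+1}}$. Therefore
$g(\varpi)-\lambda \equiv g_*(\varpi_*)-4 \pmod{p^{j+1}}$, and \eqref{eqn:g}
gives $\lambda \equiv 4 \pmod{p^{j+1}}$. By induction $\lambda=4$, and so $c=-2$.
\end{proof}

In the next three lemmas we suppose $a \ge 1$, and put $h=N/p$ and $T=T_2=z^2-2$.
If $p=3$ then $a \ge 2$, because $N \ge 5$. With $z=w+w^{-1}$ we have
\begin{equation}\label{eqn:cheb}
T_j(z)-T_l(z)=w^{-j}(w^{j+l}-1)(w^{j-l}-1), \qquad z-2=w^{-1}(w-1)^2.
\end{equation}
So, modulo $p$, the polynomial $T_j-T_l$ vanishes at $z=2$ to order
$(p^{\ord(j+l)}+p^{\ord(j-l)})/2$.

\begin{lemma}\label{lem:Eis}
We have $c \equiv -2 \pmod{p}$, $\ord(x_0-2)=1/N$ and $\ord(4^h-1)=a$.
Moreover, the numbers $\pm 2^j$ with $j \ge 0$ are dense in $\Z_p^\times$.
\end{lemma}
\begin{proof}
The polynomial $P=\prod (z-x_i)$ divides $Q=(f^N(z)-z)/(f^h(z)-z)$ in $\Z[z]$.
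We have $Q(z_0)=1+\rho+\cdots+\rho^{p-1}$ with $\rho=\lambda^h$.
Now $\ord(\rho-1) \ge 1$. This is clear for $p>3$, and for $p=3$ it holds because
$\ord(\lambda-1) \ge 1/2$ and $3 \mid h$. Hence $\ord(Q(z_0))=1$ and
$0<\ord(P(z_0)) \le 1$.

If $p>3$, then $P(z+z_0)$ is Eisenstein and Lemma~\ref{lem:four} applies.
If $p=3$, then $2\bar z=1$ in $\F_3$. In both cases $\bar z=2$,
$c \equiv -2 \pmod{p}$ and $\ord(z_0-2) \ge 1/2$. As $P \equiv (z-2)^N \pmod{p}$,
we get $\ord(P(z_0)-P(2))>1$. So $\ord(P(2))=\ord(P(z_0))=1$, and $P(z+2)$ is
Eisenstein.

It follows too that $Q/P$ takes a unit value at $z_0$. Thus, modulo $p$, the order
of vanishing of $Q$ at $2$ is exactly $N=ep^a$. On the other hand
$f^k \equiv T_{2^k} \pmod{p}$, so by \eqref{eqn:cheb} this order is
$(p^{b+1}-p^b)/2=ep^b$, where $b=\ord(4^h-1) \ge 1$. Hence $b=a$, which means
that $\ord(4^e-1)=1$. As $4$ has order $e$ modulo $p$, its powers are dense in the
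squares of $\Z_p^\times$. Finally, $-1$ is not a square.
\end{proof}

Let $\Lambda=\Z_p[[z-2]]$ and $\Omega=\{w+w^{-1} : w^{p^a}=1\}$.
The map $T$ permutes $\Omega$, and $T^h$ is the identity on $\Omega$.
We next show that, to first order, a sum over our cycle is a weighted sum over
$\Omega$.
\begin{lemma}\label{lem:trace}
There are weights $\nu_y \in \Z_p$, for $y=w+w^{-1} \in \Omega$, depending only on
the order of $w$, such that for all $G \in \Lambda$
\[
\sum_i G(x_i) \equiv \nu(G) \pmod{p^{a+1}}, \qquad \text{where }
\nu(G)=\sum_{y \in \Omega} \nu_y G(y).
\]
Both sides lie in $p^a\Z_p$. The weight $\nu_2$ is a unit, and if $p=3$ then
$\nu_{-1} \equiv 2\nu_2 \pmod{9}$.
\end{lemma}
\begin{proof}
The field $\Q_p(x_0)$ is cyclic and totally ramified of degree $N$. By local class
field theory, its characters correspond to the characters of $\Z_p^\times$ of
order dividing $N$. Of these, $e-1$ have conductor $p$, and $e(p^b-p^{b-1})$ have
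conductor $p^{b+1}$ for $1 \le b \le a$. By the conductor--discriminant formula,
the different is $\fp^d$, where $\fp=(x_0-2)$ and
\[
d=(a+1)N-j_0, \qquad j_0=(p^a+1)/2 \le N.
\]
Recall that $\Tr(\fp^j)=p^{\lfloor (j+d)/N \rfloor}\Z_p$. Therefore
$\tau(G)=p^{-a}\sum_i G(x_i) \bmod p$ defines a map
$\tau : \Lambda \rightarrow \F_p$. It kills the ideal $I=(p,(z-2)^{j_0})$, but it
does not kill $(z-2)^{j_0-1}$.

As $f$ permutes the $x_i$ and $f \equiv T \pmod{p}$, we have
$\tau(T_{2j})=\tau(T_j)$. By \eqref{eqn:cheb}, the class of $T_j$ modulo $I$
depends only on $\pm j$ modulo $p^a$. So, by the last part of Lemma~\ref{lem:Eis},
$\tau(T_j)$ depends only on $\min(\ord(j),a)$. For $0 \le b \le a$ put
\[
\tau_b(G)=p^{-b}\sum_{w^{p^b}=1} G(w+w^{-1}).
\]
Then $\tau_b(T_j)$ is $2$ if $p^b \mid j$ and is $0$ otherwise. The $T_j$ span
$\Z_p[z]$, which is dense in $\Lambda$. Hence
$\tau \equiv \sum_b n_b \tau_b \pmod{p}$ for some integers $n_b$.
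If $b<a$, then $w^{p^b}-1$ divides $(z-2)^{j_0-1}$ in $\F_p[w,w^{-1}]$, so
$\tau_b$ kills this polynomial modulo $p$. Thus $p \nmid n_a$.
The weights defined by $\nu=p^a \sum_b n_b \tau_b$ have the stated properties;
for $p=3$ they satisfy $2\nu_2-\nu_{-1}=2 \cdot 3^a n_0$.
\end{proof}

\begin{lemma}\label{lem:wild}
If $a \ge 1$ then $c=-2$.
\end{lemma}
\begin{proof}
Suppose $t=c+2$ is non-zero. Thus $f=T+t$ with $p \mid t$. Unless another modulus
is shown, congruences in this proof are between elements of $\Q_p$ modulo
$p^{a+1}\Z_p$. We use the $p$-adic logarithm with $\log p=0$.

\smallskip
\emph{Step 1: an invariant functional.}
Let $\mathcal{U}$ be the set of $U \in \Z_p[z]$ with $U(2) \in \Z_p^\times$.
These polynomials are units in $\Lambda$. Put
$L(U)=t^{-1}\sum_i \log U(x_i)$. For $G \in \Lambda$ we have
$t^{-1}\log(1+tG) \in G+p\Lambda$. So Lemma~\ref{lem:trace} gives
\begin{equation}\label{eqn:first}
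L(U+tV) \equiv L(U)+\nu(V/U) \qquad (U \in \mathcal{U},~V \in \Z_p[z]),
\end{equation}
and the right-hand side depends only on $V$ modulo $p$.

The cycle of $T$ through $y \in \Omega$ has multiplier $\pm 2^j$ with $j \ge 1$.
As this is not $1$, the point $y$ extends uniquely to a formal power series $y(S)$
which is periodic, of the same period, for $T+S$. Write $\phi(y)=y'(0)$.
Differentiating $T(y)(S)=y(S)^2-2+S$ gives $\phi(T(y))=T'(y)\phi(y)+1$. Put
\[
D(U)=\sum_{y \in \Omega} \nu_y \phi(y) \frac{U'(y)}{U(y)}, \qquad
E(U)=L(U)-D(U).
\]
These lie in $\Q_p$ by Galois invariance, and $E(UV)=E(U)+E(V)$.
As $\nu_{T(y)}=\nu_y$, the relation for $\phi$ gives
$D(U)=D(U \circ T)+\nu(U'/U)$. By \eqref{eqn:first},
$L(U)=L(U \circ f) \equiv L(U \circ T)+\nu(U'/U)$. Therefore
\begin{equation}\label{eqn:inv}
E(U \circ T) \equiv E(U).
\end{equation}

For $m$ prime to $p$, let $W_m=(T_m-2)/(z-2)$. Then $W_m(2)=m^2$, so
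$W_m \in \mathcal{U}$. Also $W_{-m}=W_m$ and $W_{2m}=W_2 \cdot (W_m \circ T)$.
By \eqref{eqn:inv}, $E(W_{2^j}) \equiv jE(W_2)$. The Taylor coefficients of $W_m$
at $2$ are integer-valued polynomials in $m$, so $E(W_m)$ is $p$-adically
continuous in $m$. As the numbers $\pm 2^j$ are dense in $\Z_p^\times$, there are
constants $\kappa$, $\kappa' \in \Q_p$ such that
\begin{equation}\label{eqn:log}
E(W_m) \equiv \kappa \log m, \qquad E(W_m \circ T_3) \equiv \kappa' \log m.
\end{equation}
The second congruence is proved like the first, since $T_3$ commutes with $T$.

\smallskip
\emph{Step 2: the norm equations.}
Let $k \ge 1$ be prime to $N$, and put
\[
U_k(z,S)=\frac{(T+S)^k(z)-z}{T(z)+S-z} \in \Z[z,S],
\]
where the exponent denotes iteration. As $U_k(2,0)=(4^k-1)/3$ is a unit,
$U_k(z,0) \in \mathcal{U}$. By \eqref{eqn:norm} we have $L(U_k(z,t))=0$.
So \eqref{eqn:first} and the chain rule give
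\begin{equation}\label{eqn:master}
E(U_k(z,0))+\sum_{y \in \Omega} \nu_y \psi_k(y) \equiv 0, \qquad
\psi_k(y)=\frac{d}{dS}\log U_k(y(S),S)\Big|_{S=0}.
\end{equation}
We examine each term as a function of $k$. By \eqref{eqn:cheb},
\begin{equation}\label{eqn:UW}
U_k(z,0)^2=W_{2^k+1}W_{2^k-1}/W_3,
\end{equation}
where $W_m$ is defined by the same formula when $p \mid m$.
If $y$ is not fixed by $T$, then $T^k(y) \ne y$, and up to a term independent of
$k$,
\[
\psi_k(y)=\frac{\phi(T^k(y))-\phi(y)}{T^k(y)-y}.
\]
The total contribution of these $y$ to \eqref{eqn:master} depends only on $\pm k$
modulo $h$; for the sign, substitute $T^{-k}(y)$ for $y$.
If $y$ is fixed by $T$, then $U_k(y(S),S)=\sum_{j<k}(2y(S))^j$ and
$\phi(y)=1/(1-2y)$. Hence, up to a term independent of $k$,
\[
\psi_k(y)=\frac{1}{y(1-2y)} \cdot \frac{k(2y)^k}{(2y)^k-1}.
\]
The fixed points in $\Omega$ are $2$ and, if $p=3$, also $-1$.

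\smallskip
\emph{Step 3: the case $p>3$.}
Combine \eqref{eqn:log}, \eqref{eqn:master} and \eqref{eqn:UW}, and divide by the
unit $-\nu_2/6$. We find that for some $\kappa_1 \in \Q_p$ the function
\[
J(k)=kB_k+\kappa_1\log(4^k-1), \qquad B_k=\frac{4^k}{4^k-1},
\]
satisfies $J(k+h) \equiv J(k)$ whenever $k$ and $k+h$ are prime to $N$.
Write $4^h=1+\eta$, so $\ord(\eta)=a$. Both $B_k$ and $1-B_k$ are units, and
\[
4^{k+h}-1=(4^k-1)(1+\eta B_k), \qquad B_{k+h} \equiv B_k+\eta B_k(1-B_k).
\]
Dividing $J(k+h)-J(k)$ by $B_k$ gives
\begin{equation}\label{eqn:J}
h+(k+h)\eta(1-B_k)+\kappa_1 B_k^{-1}\log(1+\eta B_k) \equiv 0.
\end{equation}
As $\ord(h)=a-1$, this forces $\ord(\kappa_1)=-1$. Expanding the logarithm, we see
that the last term of \eqref{eqn:J}, modulo $p^{a+1}$, depends only on $B_k$
modulo $p$. Now take $k=1+3e$ and $k=1+4e$. In both cases $k$ and $k+h$ are prime
to $N$, since $e \equiv -1/2$ and $h \equiv 0$ or $-1/2$ modulo $p$.
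The two values of $B_k$ agree modulo $p$. Subtracting the two instances of
\eqref{eqn:J} gives $e\eta(1-B_k) \equiv 0$. This contradicts $\ord(\eta)=a$.

\smallskip
\emph{Step 4: the case $p=3$.}
Let $r=(-2)^k$, so $\ord(r-1)=1$. The right-hand side of \eqref{eqn:UW} equals
$W_{r+1} \cdot (W_{(r-1)/3} \circ T_3)$. Hence, for some
$\kappa_1$, $\kappa_2 \in \Q_3$, the class modulo $3^{a+1}$ of
\[
J(k)=\alpha_1\frac{kr}{r-1}+\alpha_2\frac{kr}{r+1}
+\kappa_1\log(r-1)+\kappa_2\log(r+1)
\]
depends only on $\pm k$ modulo $h$. Here
$\alpha_1=-\nu_2/12-\nu_{-1}/3$ and $\alpha_2=-\nu_2/12$. By
Lemma~\ref{lem:trace}, $\ord(\alpha_1) \ge 1$ and $\ord(\alpha_2)=-1$.
By continuity we may allow any $k \in \Z_3^\times$.

Let $\theta=\log(-2)$, which has valuation $1$. Put $u=k\theta/2$, so
$r=\exp(2u)$. Then
\[
\frac{kr}{r-1}=\frac{k}{2}+\frac{u\coth u}{\theta}, \qquad
\frac{kr}{r+1}=\frac{k}{2}+\frac{u\tanh u}{\theta},
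\]
while $\log(r-1)=u+\log(2\sinh u)$ and $\log(r+1)=u+\log(2\cosh u)$.
So $J(1) \equiv J(-1)$ says that
$\alpha_1+\alpha_2+\theta(\kappa_1+\kappa_2) \equiv 0$. We may suppose this is an
equality, since changing $\kappa_2$ by an element of $3^a\Z_3$ does not change
$J$ modulo $3^{a+1}$. Then, up to an additive constant,
\begin{multline*}
J(k)=\kappa_1\Bigl(\log k+\log\frac{\tanh u}{u}\Bigr)\\
+\frac{\alpha_1}{\theta}(u\coth u-\log\cosh u)
+\frac{\alpha_2}{\theta}(u\tanh u-\log\cosh u).
\end{multline*}
Let $\mathcal{R}$ be the ring of power series in $k$ over $\Z_3$ whose
coefficients tend to zero. We have $(\sinh u)/u \in 1+3\mathcal{R}$ and
$\cosh u \in 1+u^2/2+27\mathcal{R}$. In particular
$u \tanh u-\log\cosh u \in u^2/2+27\mathcal{R}$. Thus, up to an additive
constant,
\[
J(k)=\beta k^2+3G_1(k)+\kappa_1\bigl(\log k+3G_2(k)\bigr),
\]
where $G_1$, $G_2 \in \mathcal{R}$ and $\beta=\alpha_2\theta/8$ is a unit.
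As $h=3^{a-1}$ is divisible by $3$, dividing $J(k+h)-J(k) \equiv 0$ by $h$ gives
\[
2\beta k+3G_3(k)+\kappa_1\bigl(k^{-1}+3G_4(k)\bigr) \equiv 0 \pmod{9},
\]
where $G_3(k)$, $G_4(k) \in \Z_3$ have residues depending only on $k$ modulo $3$.
The case $k=1$ shows that $\kappa_1 \in \Z_3$ and $\kappa_1 \equiv \beta \pmod{3}$.
Subtracting it from the case $k=4$ gives
$6\beta-3\kappa_1/4 \equiv 0 \pmod{9}$, so $\kappa_1 \equiv 2\beta \pmod{3}$.
As $\beta$ is a unit, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:tame} and~\ref{lem:wild}, only $c=-2$ can occur.
The rest is noted in \cite[Section 2]{FPS}. Apart from $2$, the periodic points of
$z^2-2$ are the conjugates of $\zeta_m+\zeta_m^{-1}$ with $m>1$ odd. The cycle of
such a point is Galois-stable precisely when $2$ generates
$(\Z/m\Z)^\times/\{\pm 1\}$, and it then has length $\varphi(m)/2$.
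This length is odd precisely when $m$ is a power of a prime $p \equiv 3 \pmod{4}$.
\end{proof}

\begin{remark}
Let $c \ne -2$ be an integer, and let $x$ have exact odd period $N \ge 5$ under
$f=z^2+c$. Then $[\Q(x):\Q] \ge 2N$. Indeed, as in Lemma~\ref{lem:inert}, the
square of a Frobenius element at $2$ sends $x$ to $f^2(x)$. So the Galois orbit of
$x$ is a union of $N$-cycles, and by Theorem~\ref{thm:main} there is more than one.
\end{remark}

\section{Cycles of even length}\label{sec:even}
For positive $c$ the parity of $N$ is not an obstacle, because complex conjugation
acts non-trivially on the cycle. To deal with small $c$ we quote the following
special case of \cite[Theorem 2]{DZ}.
\begin{thm}[Dvornicich and Zannier]
Let $c \in \Q$ with $c \ne 0$, $-2$. Then $z^2+c$ has only finitely many
preperiodic points in the maximal abelian extension of $\Q$.
\end{thm}

\begin{theorem}\label{thm:positive}
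If $c \ge 22$ is an integer, then $z^2+c$ has no Galois-stable cycle of length
$N \ge 5$. Consequently, for all sufficiently large $N$, the only integers
$c \ge -2$ for which $z^2+c$ can have a Galois-stable $N$-cycle are $0$ and $-2$.
\end{theorem}
\begin{proof}
A Galois-stable cycle generates an abelian field. So the second assertion follows
from the first and the theorem just quoted.

Let $c \ge 22$, and let $\{x_i\} \subset \mathbb{C}$ be a Galois-stable cycle of
length $N \ge 5$. No $x_i$ is real, since $z^2+c>z$ for real $z$.
Note that $\operatorname{Im} x_{i+1}=2\operatorname{Re} x_i \operatorname{Im} x_i$.
If every $x_i$ had real part $\pm 1/2$, the imaginary parts would agree up to sign,
giving $N \le 4$. So we may suppose that neither $u=x_1+x_0$ nor $v=x_1-x_0$ is
real. For $i \ne j$, the number $x_i+x_j=(x_{i+1}-x_{j+1})/(x_i-x_j)$ is a unit by
Lemma~\ref{lem:units}. Moreover,
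\[
u+1=\frac{x_2-x_0}{x_1-x_0}, \qquad v+1=\frac{x_2+x_0}{x_1+x_0}.
\]
By the same lemma, each of $u$, $u+1$, $v$, $v+1$ generates a Galois-invariant
ideal.

Let $\gamma$ be $u$ or $v$. Then $\xi=\bar\gamma/\gamma$ and
$\xi'=(\bar\gamma+1)/(\gamma+1)$ are units, all of whose conjugates have absolute
value $1$. By Kronecker's theorem they are roots of unity. As $\gamma$ is not
real, $\xi \ne \xi'$ and $\gamma=(\xi'-1)/(\xi-\xi')$. Thus $\gamma$ has absolute
logarithmic height at most $\log 2$, and $2x_0=u-v$ has height at most $\log 8$.

On the other hand, $\rho=\max_i \lvert x_i \rvert$ satisfies $\rho^2 \le \rho+c$,
so $\rho \le \sqrt{c}+1$. Hence
$\lvert x_i \rvert^2 \ge c-\rho \ge c-\sqrt{c}-1>16$ for all $i$.
Every conjugate of $2x_0$ then has absolute value greater than $8$, a
contradiction.
\end{proof}

\begin{example}
Lemma~\ref{lem:exists} is false for even $N$, and this is where our method stops
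for negative $c$. The conjugates of $x_0=\zeta_{35}+\zeta_{35}^{-1}$ form a
$12$-cycle of $z^2-2$. By \eqref{eqn:cheb} the difference $x_1-x_0$ is a unit, so
there is no collapsing prime. Even lengths also admit other integer parameters:
$z^2-4$ has a Galois-stable $6$-cycle \cite{FPS,Stoll}.
\end{example}

\begin{thebibliography}{9}

\bibitem{DZ} R.\ Dvornicich and U.\ Zannier,
\emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets
for polynomial maps)},
Duke Mathematical Journal \textbf{139} (2007), 527--554.

\bibitem{FPS} E.\ V.\ Flynn, B.\ Poonen and E.\ F.\ Schaefer,
\emph{Cycles of quadratic polynomials and rational points on a genus-$2$ curve},
Duke Mathematical Journal \textbf{90} (1997), 435--463; arXiv:math/9508211.

\bibitem{FKS} N.\ Freitas, A.\ Kraus and S.\ Siksek,
\emph{On asymptotic Fermat over $\Z_p$-extensions of $\Q$},
Algebra \& Number Theory \textbf{14} (2020), 2571--2574.

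\bibitem{Gras} M.-N.\ Gras,
\emph{Non monog\'en\'eit\'e de l'anneau des entiers des extensions cycliques de
$\Q$ de degr\'e premier $\ell \ge 5$},
Journal of Number Theory \textbf{23} (1986), 347--353.

\bibitem{MS1} P.\ Morton and J.\ H.\ Silverman,
\emph{Rational periodic points of rational functions},
International Mathematics Research Notices (1994), 97--110.

\bibitem{MS2} P.\ Morton and J.\ H.\ Silverman,
\emph{Periodic points, multiplicities, and dynamical units},
Journal f\"ur die reine und angewandte Mathematik \textbf{461} (1995), 81--122.

\bibitem{Nark} W.\ Narkiewicz,
\emph{Polynomial cycles in algebraic number fields},
Colloquium Mathematicum \textbf{58} (1989), 151--155.

\bibitem{Stoll} M.\ Stoll,
\emph{Rational $6$-cycles under iteration of quadratic polynomials},
LMS Journal of Computation and Mathematics \textbf{11} (2008), 367--380.

\end{thebibliography}
\end{document}
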